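\documentclass[11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{MRThm}{$A_\infty$-Goldman-Millson Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\Nr}{\mathcal{N}^{(r)}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
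\newcommand{\vph}{\varphi}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}

\title{\bf A sharp Goldman-Millson theorem for curved $A_\infty$-algebras
over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milham and Rogers proved that, over a field, a filtered quasi-isomorphism of
pronilpotent $A_\infty$-algebras induces a homotopy equivalence of nerves.
We extend their theorem from the first page of the spectral sequence of the
filtration to every page: an isomorphism on $E_r$ induces an equivalence
between the parts of the nerves spanned by the Maurer-Cartan elements of
filtration degree at least $r$. No cohomology is assumed to vanish, the
ground ring is arbitrary, and the algebras may be curved and need not be
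pronilpotent. We then prove a converse over a field. It identifies the
largest class of tangent maps, stable under direct sum with identity maps,
for which the Goldman-Millson theorem is true. Finally, we give optimal
bounds for the part of the nerve which is preserved by an ordinary
quasi-isomorphism with bounded loss of filtration.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
One deformation problem can be presented by many different algebras, and most
computations begin by trading the given presentation for a smaller one. The
Goldman-Millson theorem justifies the trade. It deduces that two nonlinear
moduli spaces agree from a hypothesis on a linear map. This paper asks how
little one needs to know about that linear map in the associative setting.
We use the shifted grading throughout, so that Maurer-Cartan elements have
degree $0$, gauge equivalences degree $-1$, and obstructions degree $1$.

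\paragraph{Filtered quasi-isomorphisms}
The theorem of W.~Goldman and J.~Millson \cite{GM} concerns the Deligne
groupoids of dg Lie algebras with coefficients in a local Artin ring.
V.~Dolgushev and C.~Rogers \cite{DR} extended it to the simplicial
Maurer-Cartan sets of complete $L_\infty$-algebras in characteristic zero.
For an $A_\infty$-algebra with a complete filtration
$A=\cF_1A\supseteq\cF_2A\supseteq\cdots$, the corresponding object is the
\emph{nerve} $\sN(A)=\MC(A\otimes N^\ast(\Delta^\bullet))$, where $N^\ast$
denotes normalized cochains. N.~de Kleijn and F.~Wierstra \cite{DW} showed
that it is a Kan complex, and asked whether it is homotopy invariant.
A.~Milham and C.~Rogers answered this for flat (i.e.\ uncurved) algebras.

\begin{MRThm}[Thm.\ 6.1; \cite{MR}]
Let $\Phi\colon A\to A'$ be an $\infty$-morphism of flat complete
$A_\infty$-algebras over a field, with $A=\cF_1A$ and $A'=\cF_1A'$. If its
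linear term restricts to a quasi-isomorphism $\cF_pA\to\cF_pA'$ for each $p$,
then $\sN(\Phi)$ is a homotopy equivalence.
\end{MRThm}

They leave the curved case open \cite[Rmk.\ 6.4]{MR}. Related invariance
theorems have been proved for:
\begin{itemize}
\item curved $L_\infty$-algebras in characteristic zero, by E.~Getzler
\cite{Getzler};
\item partition $L_\infty$-algebras, by V.~Roca i Lucio \cite{RiL};
\item pre-Lie algebras with divided powers, and brace algebras, by
M.~Verstraete \cite{V1,V2};
\item bounding cochains in curved filtered $A_\infty$-algebras and
categories, by K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono \cite{FOOO}, and by
T.~Perutz and N.~Sheridan \cite[Thm.\ 2.12]{PS}.
\end{itemize}
The last result is a close counterpart, for $A_\infty$-categories, of the
case $r=1$ of Theorem 1 below.

\paragraph{Later pages}
The hypothesis of Milham and Rogers gives an isomorphism on the page $E_1$ of
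the spectral sequence of the filtration. An isomorphism on $E_2$ is not
enough (Example \ref{ex:W}). The closest earlier result on later pages is due
to S.~Schwarz \cite[Thm.\ 1.1]{Schwarz}, for a morphism $L\to L'$ of flat
pronilpotent $L_\infty$-algebras in characteristic zero. He obtains a homotopy
equivalence when the page $E_r$ of the mapping cone vanishes and, in addition,
\begin{equation}\label{eq:Schwarz}
H^0(\cF_{2^k}L/\cF_qL)=H^0(L'/\cF_qL')=H^{-1}(L'/\cF_qL')=0
\quad\text{for } 2^k<r,\ q=\min(2^{k+1},r).
\end{equation}
Variants with abelian source appear in \cite{Schwarz} and
\cite[App.\ A]{Willwacher}. For dg algebras with an auxiliary grading,
C.~Arias Abad and F.~Sch\"atz \cite[App.\ A]{AS} compare the gauge classes of
Maurer-Cartan elements in $\cF_2$.

\subsection*{Main results}
We allow any commutative ground ring, curved algebras, morphisms with a
constant term, and filtrations indexed by $\Z$. An algebra with $A=\cF_1A$ is
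called \emph{positive}. For $r\geq1$, let $\Nr(A)\subseteq\sN(A)$ consist of
the simplices whose vertices lie in $\cF_rA$. Nothing is required of the
edges or of the higher faces. This is a quasi-category, and it is a Kan
complex if $A$ is positive. We write $E_r^{p,i}$ for the part of the $r$th
page in filtration degree $p$ and \emph{total} degree $i$. It is defined for
curved algebras in Sec.\ \ref{sec:pages}.

\begin{theorem1}[Thm.\ \ref{thm:GM}]
Let $r\geq1$, and let $\Phi\colon A\to A'$ be an $\infty$-morphism of complete
curved $A_\infty$-algebras over a commutative ring, with linear term $\vph$.
Assume that the curvature of $A$ lies in $\cF_{2r-1}A$ and that the constant
term of $\Phi$ lies in $\cF_rA'$. (This is automatic if $r=1$, and in the
flat case.) If $E_r^{p,i}(\vph)$ is bijective for $i\leq0$, and injective for
$i=1$ and $p\geq 2r-1$, then
\[
\Nr(\Phi)\colon\Nr(A)\to\Nr(A')
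\]
is an equivalence of quasi-categories. If $A$ and $A'$ are positive, it is a
homotopy equivalence.
\end{theorem1}

Since $\sN^{(1)}=\sN$, the case $r=1$ contains the theorem of Milham and
Rogers, and it settles the curved case. For $r\geq2$, no vanishing condition
such as \eqref{eq:Schwarz} appears. In Cor.\ \ref{cor:whole} we also obtain
the $A_\infty$ form of Schwarz's theorem, over any ring and under weaker
conditions. In Theorem 1, the page $E_r$ cannot be replaced by $E_{r+1}$, and
the bound $2r-1$ on the curvature cannot be lowered.

It is natural to ask whether some other condition on the linear term would do
better. For the whole nerve we can answer this exactly, provided that the
condition is insensitive to adding the same summand to source and target.

\begin{theorem2}[Thm.\ \ref{thm:converse}]
For a morphism $\vph\colon V\to V'$ of positive complete cochain complexes
over a field, the following are equivalent.
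\begin{enumerate}
\item $H^i(\gr^p\vph)$ is bijective for $i\leq0$ and all $p$, and injective
for $i=1$ and $p\geq2$.
\item For every positive complete complex $U$, every $\infty$-morphism of
flat complete $A_\infty$-algebras with linear term $\id_U\oplus\vph$ induces
a homotopy equivalence of nerves.
\end{enumerate}
\end{theorem2}

For $r\geq2$ our converse is weaker. Proposition \ref{prop:page} determines
the optimal hypothesis among those which refer only to the page $E_r$.

The last result concerns ordinary quasi-isomorphisms. Say that $\vph$ has
\emph{loss at most $c$} if, for all $p$, every cocycle of degree $\leq2$ in
$\cF_p$ of its mapping cone has a primitive in $\cF_{p-c}$.

\begin{theorem3}[Thm.\ \ref{thm:loss}]
Let $\Phi\colon A\to A'$ be an $\infty$-morphism of flat complete
$A_\infty$-algebras whose linear term has loss at most $c$. For every $r>c$,
the map $\Nr(\Phi)$ is fully faithful, and its essential image contains
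$\sN^{(r+c)}(A')$. Both bounds are optimal.
\end{theorem3}

This applies to every quasi-isomorphism between bounded below, degreewise
finitely generated algebras over an adically complete Noetherian ring
(Cor.\ \ref{cor:AR}).

The proof in \cite{MR} decomposes acyclic fibrations by means of linear
splittings, which need not exist over a ring. We instead twist by \emph{two}
elements at once, as is customary in Floer theory \cite{FOOO} and for
Maurer-Cartan dg categories \cite{CHL}. This makes full faithfulness a linear
problem. Essential surjectivity is proved by successive approximation, in the
tradition of \cite{GM,DR,Schwarz}. We run the approximation in a mapping cone
whose filtration is shifted, and this is what removes the vanishing
conditions.

\section{Preliminaries}\label{sec:prelim}
We work over a commutative ring $R$, with cohomological gradings and the
Koszul sign rule. No flatness or projectivity is assumed of any module.

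\subsection{Filtered objects}
A \df{complete module} is a $\Z$-graded module $V$ with a descending
filtration by graded submodules $\cF_pV$, $p\in\Z$, such that
$V^i=\bigcup_p\cF_pV^i$ and $V^i=\varprojlim_pV^i/\cF_pV^i$ for each $i$. It
is \df{positive} if $V=\cF_1V$. A linear map has \df{order $\geq k$} if it
sends $\cF_p$ into $\cF_{p+k}$ for all $p$. If $S$ has degree $0$ and order
$\geq1$, then $\id+S$ has an inverse of order $\geq0$.

Call a function $T\colon\cF_1V^i\to\cF_1V^i$ a \df{contraction} if
$\xi-\eta\in\cF_p$ implies $T\xi-T\eta\in\cF_{p+1}$. The iterates $T^k\xi$
then converge to the unique fixed point $\xi_\infty$ of $T$, and
\begin{equation}\label{eq:fix}
T\xi-\xi\in\cF_p\quad\Longrightarrow\quad\xi_\infty-\xi\in\cF_p.
\end{equation}

\subsection{Pages and shifted cones}\label{sec:pages}
A \df{precomplex} is a complete module $V$ with an endomorphism $d$ of degree
$1$ and order $\geq0$. For $r\geq1$, put
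\[
Z_r^{p,i}=\{v\in\cF_pV^i\mid dv\in\cF_{p+r}\},\qquad
E_r^{p,i}(V)=Z_r^{p,i}\big/\bigl(Z_r^{p,i}\cap
(\cF_{p+1}V+d\cF_{p-r+1}V)\bigr).
\]
If $d^2=0$, this is the usual $r$th page. If $d^2$ has order $\geq1$, then
$E_1^{p,i}(V)=H^i(\gr^pV)$.

Let $\vph\colon(V,d)\to(V',d')$ have degree $0$ and order $\geq0$. If
$\vph d-d'\vph$ has order $\geq r$, then $\vph$ preserves both $Z_r^{p,i}$ and
$\cF_{p+1}+d\cF_{p-r+1}$, so it induces maps $E_r^{p,i}(\vph)$. For
$s\geq0$, the \df{$s$-shifted cone} of $\vph$ is the precomplex $C_s$ given by
\[
C_s^i=V^i\oplus V'^{\,i-1},\qquad D(a,b)=(da,\vph a-d'b),\qquad
\cF_mC_s=\cF_{m+s}V\oplus\cF_mV'.
\]
Thus $C_0$ is the usual mapping cone, up to suspension. Shifted cones are a
standard tool for filtered complexes; see \cite{CELW}. We need the following
fact without assuming $d^2=0$.

\begin{lemma}\label{lem:cone}
Suppose that $\vph d-d'\vph$ has order $\geq r$, and that $E_r^{m,i-1}(\vph)$
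is surjective. Let $(y,e)\in Z_r^{m,i}(C_{r-1})$. If $E_r^{m+r-1,i}(\vph)$ is
injective, or if $y\in\cF_{m+r}$, then the class of $(y,e)$ in
$E_r^{m,i}(C_{r-1})$ is zero.
\end{lemma}
\begin{proof}
We have $y\in Z_r^{m+r-1,i}(V)$, $e\in\cF_m$ and $\vph y-d'e\in\cF_{m+r}$. In
particular $E_r(\vph)$ kills the class of $y$. Under either assumption, there
is thus an $a\in\cF_mV$ with $y-da\in\cF_{m+r}$. Then
$d'(e-\vph a)\in\cF_{m+r}$, so $e-\vph a\in Z_r^{m,i-1}(V')$. By surjectivity
there are $a_1\in Z_r^{m,i-1}(V)$ and $b\in\cF_{m-r+1}V'$ with
$e-\vph a\equiv\vph a_1-d'b$ modulo $\cF_{m+1}$. The element $(a+a_1,b)$ lies
in $\cF_{m-r+1}C_{r-1}$, and $(y,e)-D(a+a_1,b)\in\cF_{m+1}C_{r-1}$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $(C,D)$ be a precomplex with $E_r^{m,i}(C)=0$ for all $m\geq m_0$. Let
$\tilde D$ be a differential on $C$ such that $\tilde D-D$ has order $\geq r$.
Then every $\tilde D$-cocycle in $\cF_{m_0}C^i$ is a $\tilde D$-coboundary.
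\end{lemma}
\begin{proof}
A $\tilde D$-cocycle $z\in\cF_mC^i$ lies in $Z_r^{m,i}$. If $m\geq m_0$, then
$z-Du\in\cF_{m+1}$ for some $u\in\cF_{m-r+1}$. Hence $z-\tilde Du$ is a
$\tilde D$-cocycle in $\cF_{m+1}$. Repeat this, and add up the elements $u$.
\end{proof}

\subsection{Quasi-categories}\label{sec:qcat}
For vertices $\al,\be$ of a quasi-category $X$, let $\Map(\al,\be)$ be the
Kan complex of right morphisms \cite[Sec.\ 1.2.2]{HTT}. Its $n$-simplices are
the $(n+1)$-simplices of $X$ with last vertex $\be$ whose restriction to
$\{0,\dots,n\}$ is constant at $\al$. A map of quasi-categories is \df{fully
faithful} if it induces homotopy equivalences on all these spaces. It is an
equivalence if and only if it is fully faithful and essentially surjective
\cite[Sec.\ 2.2]{HTT}, \cite[Thm.\ 3.9.7]{Cisinski}. If $X$ is a Kan complex,
then $\Map(\al,\be)$ is a model for the space of paths from $\al$ to $\be$.
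Equivalences between Kan complexes are homotopy equivalences.

A map of Kan complexes is \df{$n$-connected} if it is bijective on $\pi_j$ for
$j<n$ and surjective on $\pi_n$, at all basepoints. For $n=\infty$ this means
that it is a homotopy equivalence.

\section{Complete curved $A[1]_\infty$-algebras}\label{sec:alg}

\subsection{Algebras and $\infty$-morphisms}
A \df{complete curved $A[1]_\infty$-algebra}, or simply an \df{algebra}, is a
complete module $A$ with degree $1$ maps $Q_n\colon A^{\otimes n}\to A$,
$n\geq0$, such that $Q_0\in\cF_1A$,
$Q_n(\cF_{p_1},\dots,\cF_{p_n})\subseteq\cF_{p_1+\dots+p_n}$, and
\[
\sum_{j+k+l=n}Q_{j+1+l}(\id^{\otimes j}\otimes Q_k\otimes\id^{\otimes l})=0
\qquad\forall n\geq0.
\]
An \df{$\infty$-morphism} $\Phi\colon A\to A'$ consists of degree $0$ maps
$\Phi_n\colon A^{\otimes n}\to A'$, $n\geq0$, compatible with the filtrations
in the same way, such that $\Phi_0\in\cF_1A'$ and
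\[
\sum_{j+k+l=n}\Phi_{j+1+l}(\id^{\otimes j}\otimes Q_k\otimes\id^{\otimes l})
=\sum_{k\geq0}\ \sum_{n_1+\dots+n_k=n}
Q'_k(\Phi_{n_1}\otimes\dots\otimes\Phi_{n_k}).
\]
We write $d=Q_1$ and $d'=Q_1'$, and call $\vph=\Phi_1$ the \df{tangent map}.
From now on, $C_s$ denotes the shifted cone of $\vph$. An algebra is
\df{flat} if $Q_0=0$. Morphisms of flat algebras are understood to have
$\Phi_0=0$. The algebras of \cite{MR} are the flat positive algebras over a
field.

\subsection{Maurer-Cartan elements and two-sided twisting}
For $\al\in\cF_1A^0$, put
\[
\curv\al=\sum_{n\geq0}Q_n(\al^{\otimes n}),\qquad
\al'=\Phi_\ast\al=\sum_{n\geq0}\Phi_n(\al^{\otimes n}),
\]
and let $\MC(A)=\{\al\in\cF_1A^0\mid\curv\al=0\}$. For arbitrary
$\al_0,\dots,\al_n\in\cF_1A^0$, define
\[
Q^{\al_0\cdots\al_n}(a_1,\dots,a_n)=\sum_{k_0,\dots,k_n\geq0}
Q_{n+k_0+\dots+k_n}\bigl(\al_0^{\otimes k_0},a_1,\al_1^{\otimes k_1},\dots,
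a_n,\al_n^{\otimes k_n}\bigr),
\]
and define $\Phi^{\al_0\cdots\al_n}$ in the same way. For $n=1$, we denote
these maps by $d^{\al\be}$ (in either algebra) and $\vph^{\al\be}$. Changing
$\al$ and $\be$ by elements of $\cF_p$ changes $d^{\al\be}$ and
$\vph^{\al\be}$ by maps of order $\geq p$. In particular,
\begin{equation}\label{eq:order}
d^{\al\be}-d\ \text{ and }\ \vph^{\al\be}-\vph\ \text{ have order $\geq r$
whenever }\al,\be\in\cF_r.
\end{equation}
The telescoping sum $\al^{\otimes n}-\be^{\otimes n}
=\sum_{j+l=n-1}\al^{\otimes j}\otimes(\al-\be)\otimes\be^{\otimes l}$ gives
\begin{equation}\label{eq:tele}
\curv\al-\curv\be=d^{\al\be}(\al-\be),\qquad
\al'-\be'=\vph^{\al\be}(\al-\be).
\end{equation}
Evaluating the defining relations on $\sum_k\al^{\otimes k}$ and on
$\sum_{k,l}\al^{\otimes k}\otimes b\otimes\be^{\otimes l}$ gives
\begin{gather}
d^{\al\al}(\curv\al)=0,\qquad\curv\al'=\vph^{\al\al}(\curv\al),
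\label{eq:Bianchi}\\
d^{\al\be}d^{\al\be}b=-Q^{\al\al\be}(\curv\al,b)
-(-1)^{|b|}Q^{\al\be\be}(b,\curv\be),\label{eq:square}\\
d^{\al'\be'}\vph^{\al\be}b-\vph^{\al\be}d^{\al\be}b
=\Phi^{\al\al\be}(\curv\al,b)+(-1)^{|b|}\Phi^{\al\be\be}(b,\curv\be).
\label{eq:chain}
\end{gather}
So if $\al,\be\in\MC(A)$, then $\al',\be'\in\MC(A')$, and
$\vph^{\al\be}\colon(A,d^{\al\be})\to(A',d^{\al'\be'})$ is a morphism of
complexes. Taking $\al=\be=0$ in \eqref{eq:chain} shows that $\vph d-d'\vph$
has order $\geq r$ if $Q_0$ and $\Phi_0$ lie in $\cF_r$. In that case
$E_r(\vph)$ is defined.

\begin{lemma}\label{lem:gauge}
Let $\al,a\in\cF_1A^0$ and $b\in\cF_1A^{-1}$. Then $T\xi=\al+a-d^{\al\xi}b$ is
a contraction of $\cF_1A^0$. If $\al_1$ is its fixed point, then $y=\curv\al$
and $y_1=\curv\al_1$ satisfy
\begin{equation}\label{eq:gauge}
y_1+Q^{\al\al_1\al_1}(b,y_1)=y+d^{\al\al_1}a+Q^{\al\al\al_1}(y,b).
\end{equation}
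If $\al\in\MC(A)$ and $a=0$, then $\al_1\in\MC(A)$ and
$d^{\al\al_1}b=\al-\al_1$.
\end{lemma}
\begin{proof}
The map $T$ is a contraction because $b\in\cF_1$. By \eqref{eq:tele},
$y_1-y=d^{\al\al_1}(a-d^{\al\al_1}b)$, and \eqref{eq:square} turns this into
\eqref{eq:gauge}. The last assertion follows because
$Q^{\al\al_1\al_1}(b,-)$ has order $\geq1$.
\end{proof}

\section{The nerve of a complete curved $A[1]_\infty$-algebra}\label{sec:nerve}

\subsection{The simplicial sets $\Nr(A)$}
The dg algebra $N^\ast(\Delta^n)$ is free over $R$ on the cochains $\chi_\si$
dual to the faces $\si=(i_0<\dots<i_k)$ of $\Delta^n$. Its differential is
$(\delta f)(\si)=\sum_j(-1)^jf(\partial_j\si)$. The product $\chi_\si\chi_\tau$
is $\chi_{\si\cup\tau}$ if $\tau$ starts at the last vertex of $\si$, and is
zero otherwise. As in \cite[Sec.\ 3.1]{DW}, $A\otimes N^\ast(\Delta^n)$ is an
algebra. Its curvature is $Q_0\otimes1$, its unary operation is
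$d\otimes\id+\id\otimes\delta$, and its higher operations are the $Q_k$
tensored with the iterated product. The maps $\Phi_k$ extend in the same way.

Let $\om=\sum_\si\om_\si\otimes\chi_\si$ have degree $0$, and suppose that its
vertex components $\om_0,\dots,\om_n$ lie in $\cF_1A$. For $q$ large, $\om$
belongs to $\cF_1$ of the compatible complete filtration
$\cF_p=\bigoplus_k\cF_{p-kq}A\otimes N^k(\Delta^n)$, whose topology does not
depend on $q$. So $\curv\om$ and $\Phi_\ast\om$ are defined, and
\eqref{eq:Bianchi} holds for $\om$.

\begin{definition}
For $r\geq1$, the $n$-simplices of $\Nr(A)$ are the degree $0$ elements
$\om\in A\otimes N^\ast(\Delta^n)$ with $\om_0,\dots,\om_n\in\cF_rA$ and
$\curv\om=0$. The \df{nerve} of $A$ is $\sN(A)=\sN^{(1)}(A)$.
\end{definition}

For positive $A$, this is the nerve of \cite{DW,MR}. An $\infty$-morphism with
$\Phi_0\in\cF_r$ induces a simplicial map $\Nr(\Phi)=\Phi_\ast$.

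The vertex components of $\curv\om$ are the $\curv\om_i$. For
$\si=(i_0<\dots<i_k)$ with $k\geq1$,
\begin{equation}\label{eq:comp}
(\curv\om)_\si=d^{\om_{i_0}\om_{i_k}}\om_\si
+(-1)^{k-1}\sum_{j=0}^k(-1)^j\om_{\partial_j\si}
+\sum\pm Q^{\cdots}(\om_{\si_1},\dots,\om_{\si_l}).
\end{equation}
The last sum runs over the factorizations
$\chi_\si=\chi_{\si_1}\cdots\chi_{\si_l}$ into $l\geq2$ factors of positive
degree. Each operation is twisted by the components of $\om$ at the endpoints
of the $\si_j$. Similarly,
\begin{equation}\label{eq:compPhi}
(\Phi_\ast\om)_\si=\vph^{\om_{i_0}\om_{i_k}}\om_\si
+\sum\pm\Phi^{\cdots}(\om_{\si_1},\dots,\om_{\si_l}).
\end{equation}
In particular, an edge from $\al$ to $\be$ is an element $g\in A^{-1}$ with
\begin{equation}\label{eq:edge}
d^{\al\be}g=\al-\be.
\end{equation}

\subsection{Horns and mapping spaces}
The next two results adapt known arguments for the nerves of dg algebras, dg
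categories and $A_\infty$-categories; see \cite{BG},
\cite[Sec.\ 1.3.1]{HA} and \cite{Faonte}. Over a field, the Kan property is
due to de Kleijn and Wierstra \cite{DW}, and the homotopy groups are computed
in \cite[Sec.\ 7]{MR}.

\begin{proposition}\label{prop:horn}
$\Nr(A)$ is a quasi-category in which every edge $g\in\cF_1A^{-1}$ is
invertible. If $A$ is positive, then $\Nr(A)$ is a Kan complex.
\end{proposition}
\begin{proof}
Let $n\geq2$. A horn $\Lambda^n_j$ prescribes all components of $\om$ except
those at $[n]$ and at $\tau=\partial_j[n]$. Set $\om_{[n]}=0$. By
\eqref{eq:comp}, the equation $(\curv\om)_{[n]}=0$ prescribes the value of
$\om_\tau\pm S\om_\tau$, where
\[
S=\begin{cases}
Q^{\om_0\om_1\om_n}(\om_{01},-)&j=0,\\
0&0<j<n,\\
Q^{\om_0\om_{n-1}\om_n}(-,\om_{n-1,n})&j=n.
\end{cases}
\]
Suppose that $S$ has order $\geq1$. Then we can solve for $\om_\tau$, and
$\curv\om=z\otimes\chi_\tau$ for some $z$. The component at $[n]$ of the
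identity $d^{\om\om}(\curv\om)=0$ reads $z\pm Sz=0$. Hence $z=0$, and $\om$
fills the horn.

This covers all inner horns. It also covers the outer horns whose edge
$\om_{01}$ (for $j=0$) or $\om_{n-1,n}$ (for $j=n$) lies in $\cF_1$. Taking
$n=2$ gives left and right inverses for such edges. If $A$ is positive, all
horns with $n\geq2$ are covered, and those with $n=1$ have degenerate fillers.
\end{proof}

For $n=2$ and $j=1$, the proof shows that edges $g\colon\al\to\be$ and
$h\colon\be\to\gamma$ have the composite
\begin{equation}\label{eq:compose}
g+h\pm Q^{\al\be\gamma}(g,h).
\end{equation}

\begin{proposition}\label{prop:map}
Let $\al,\be$ be vertices of $\Nr(A)$. Then $\Map(\al,\be)$ is non-empty if
and only if $\al-\be$ is a coboundary in $(A,d^{\al\be})$. The choice of an
edge $g\colon\al\to\be$ identifies $\Map(\al,\be)$ with a simplicial module,
and
\[
\pi_j\Map(\al,\be)\cong H^{-1-j}(A,d^{\al\be})\qquad\forall j\geq0.
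\]
With respect to $g$ and $\vph^{\al\be}g$, the map
$\Map(\al,\be)\to\Map(\al',\be')$ is the homomorphism induced by
$\vph^{\al\be}$.
\end{proposition}
\begin{proof}
The first assertion is \eqref{eq:edge}. An $n$-simplex of $\Map(\al,\be)$ is
determined by the components $u_\tau=\om_{\tau\cup\{n+1\}}\in A^{-1-k}$, where
$\tau$ is a face of $\Delta^n$ of dimension $k$. All other components at faces
of positive dimension vanish. So the last sums in \eqref{eq:comp} and
\eqref{eq:compPhi} vanish, because $\om_{\si_1}=0$. The Maurer-Cartan equation
becomes
\[
d^{\al\be}u_\tau=\al-\be\quad(k=0),\qquad
d^{\al\be}u_\tau=(-1)^{k+1}\sum_{j=0}^k(-1)^ju_{\partial_j\tau}\quad(k\geq1),
\]
and $\Phi_\ast$ acts by $u_\tau\mapsto\vph^{\al\be}u_\tau$. Subtract $g$ from
the $u_\tau$ with $k=0$, and multiply the others by $(-1)^{k(k-1)/2}$. The
equations now say that $\tau\mapsto u_\tau$ is a chain map from
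$N_\ast(\Delta^n)$ to
\[
\cdots\to A^{-3}\to A^{-2}\to Z^{-1}(A,d^{\al\be}).
\]
Thus $\Map(\al,\be)$ is the simplicial module attached to this complex by the
Dold-Kan correspondence.
\end{proof}

\section{Homotopical properties}\label{sec:hmtpy}
In this section we fix integers $0\leq s<r$, and an $\infty$-morphism
$\Phi\colon A\to A'$ with $\Phi_0\in\cF_rA'$. We show that the page $E_r(C_s)$
controls the map $\Nr(\Phi)$.

\subsection{Full faithfulness}
\begin{proposition}\label{prop:ff}
Let $1\leq n\leq\infty$, and suppose that $E_r^{m,i}(C_s)=0$ for $-n<i\leq0$
and all $m$. Then $\Map(\al,\be)\to\Map(\al',\be')$ is $(n-1)$-connected for
all vertices $\al,\be$ of $\Nr(A)$. If $A'$ is positive, the hypothesis for
$i=0$ is needed only when $m\geq1$.
\end{proposition}
\begin{proof}
Let $\tilde D$ be the differential on the cone of the chain map
$\vph^{\al\be}$. Since $\al,\be,\al',\be'\in\cF_r$, the map $\tilde D-D$ has
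order $\geq r$ on $C_s$, by \eqref{eq:order}. By Lemma \ref{lem:perturb}, the
$\tilde D$-cocycles of degrees $-n<i\leq0$ are coboundaries. In degree $0$ we
will use this only for cocycles $(a,b)$ with $a\in\cF_rA$. These lie in
$\cF_1C_s$ if $A'$ is positive, which accounts for the last assertion.

If $\Map(\al',\be')$ is empty, so is $\Map(\al,\be)$. Otherwise let $g'$ be an
edge from $\al'$ to $\be'$. By \eqref{eq:tele} and \eqref{eq:edge},
$(\al-\be,g')$ is a $\tilde D$-cocycle. It is therefore a coboundary, and so
$\al-\be=d^{\al\be}g$ for some $g$. Applying the same argument to $(0,b)$,
where $b$ is a cocycle of degree $-1$, shows that $H^{-1}(\vph^{\al\be})$ is
surjective. For $-n<i<0$, the long exact sequence of the cone shows that
$H^i(\vph^{\al\be})$ is injective and $H^{i-1}(\vph^{\al\be})$ is surjective.
Now apply Prop.\ \ref{prop:map}.
\end{proof}

\subsection{Lifting Maurer-Cartan elements}
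\begin{proposition}\label{prop:lift}
Let $m_0\geq r$. Suppose that $Q_0\in\cF_{m_0+s}A$ and $\Phi_0\in\cF_{m_0}A'$,
and that:
\begin{enumerate}
\item[(i)] $E_r^{m,1}(C_s)=0$ for all $m\geq m_0$;
\item[(ii)] every $a\in\cF_{m_0+s-r+1}A^0$ with $da\in\cF_{m_0+s}$ belongs to
$\cF_rA+d\cF_1A$.
\end{enumerate}
Then every $\be_0\in\MC(A')\cap\cF_{m_0}$ is joined by an invertible edge to
$\Phi_\ast\al$, for some $\al\in\MC(A)\cap\cF_r$. For $m=m_0$, it is enough in
(i) that the class of $(Q_0,\Phi_0-\be_0)$ vanish.
\end{proposition}

Note that (ii) holds automatically if $m_0+s\geq2r-1$.

\begin{proof}
Call a pair $(\al,\be)$ an \emph{$m$-approximation} if $\al\in\cF_rA^0$,
$\be\in\MC(A')\cap\cF_r$, and
\[
y:=\curv\al\in\cF_{m+s}A,\qquad e:=\al'-\be\in\cF_mA'.
\]
The pair $(0,\be_0)$ is an $m_0$-approximation, with
$(y,e)=(Q_0,\Phi_0-\be_0)$. Given an $m$-approximation $(\al,\be)$ with
$m\geq m_0$, we construct an $(m+1)$-approximation $(\al_1,\be_1)$ and an edge
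$h\in\cF_1$ from $\be$ to $\be_1$.

\smallskip\noindent\emph{Step 1: the linear correction.}
By \eqref{eq:Bianchi} and \eqref{eq:tele}, we have $d^{\al\al}y=0$ and
$\vph^{\al\al}y=\curv\al'=d^{\al'\be}e$. So \eqref{eq:order} gives
$dy\in\cF_{m+s+r}$ and $\vph y-d'e\in\cF_{m+r}$. In other words,
$(y,e)\in Z_r^{m,1}(C_s)$. By (i), there are $a\in\cF_{m+s-r+1}A^0$ and
$u\in\cF_{m-r+1}A'^{\,-1}$ with
\begin{equation}\label{eq:corr}
y+da\in\cF_{m+s+1},\qquad e+\vph a-d'u\in\cF_{m+1}.
\end{equation}
In particular $da\in\cF_{m+s}$. By (ii), we can choose $b\in\cF_1A^{-1}$ with
$a-db\in\cF_r$. If $m+s\geq2r-1$, then $a\in\cF_r$, and we choose $b=0$.

\smallskip\noindent\emph{Step 2: moving $\al$.}
Let $\al_1$ be the fixed point of $T\xi=\al+a-d^{\al\xi}b$. Since
$T0\in\cF_r$, we have $\al_1\in\cF_r$ by \eqref{eq:fix}. Therefore
$d^{\al\al_1}a\equiv da$ modulo $\cF_{m+s+1}$. By \eqref{eq:corr}, the right
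hand side of \eqref{eq:gauge} lies in $\cF_{m+s+1}$. Hence so does
$y_1=\curv\al_1$.

\smallskip\noindent\emph{Step 3: moving $\be$.}
Put $h=\vph^{\al\al_1}b-u\in\cF_1A'^{\,-1}$. Modulo $\cF_{m+1}$, we have
\begin{align*}
\al_1'&=\al'+\vph^{\al\al_1}a-\vph^{\al\al_1}d^{\al\al_1}b
&&\text{by \eqref{eq:tele}}\\
&\equiv\al'+\vph a-d^{\al'\al_1'}\vph^{\al\al_1}b
&&\text{by \eqref{eq:order} and \eqref{eq:chain}, since $y,y_1\in\cF_m$}\\
&\equiv\be-d^{\al'\al_1'}h
&&\text{by \eqref{eq:corr}, and \eqref{eq:order} applied to $u$}\\
&\equiv\be-d^{\be\al_1'}h
&&\text{since $\al'-\be\in\cF_m$ and $h\in\cF_1$.}
\end{align*}
Let $\be_1$ be the fixed point of $\xi\mapsto\be-d^{\be\xi}h$. By Lemma
\ref{lem:gauge}, $\be_1$ is a Maurer-Cartan element and $h$ is an edge from
$\be$ to $\be_1$. By \eqref{eq:fix} and the above congruence,
$\al_1'-\be_1\in\cF_{m+1}$. In particular $\be_1\in\cF_r$, and $(\al_1,\be_1)$
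is an $(m+1)$-approximation.

\smallskip\noindent\emph{Step 4: convergence.}
By iteration, we obtain $m$-approximations $(\al^{(m)},\be^{(m)})$ and edges
$h_m\colon\be^{(m)}\to\be^{(m+1)}$, for all $m\geq m_0$. For large $m$ we have
$b=0$, so $\al^{(m+1)}-\al^{(m)}$ and $h_m$ lie in $\cF_{m-r+1}$. Thus
$\al^{(m)}$ converges to some $\al\in\MC(A)\cap\cF_r$, and $\be^{(m)}$
converges to $\al'$.

Put $g_{m_0}=0$, and let $g_{m+1}$ be the composite \eqref{eq:compose} of
$g_m$ and $h_m$. Then $g_m\in\cF_1$ is an edge from $\be_0$ to $\be^{(m)}$,
and $g_{m+1}-g_m\in\cF_{m-r+1}$ for large $m$. The limit $g\in\cF_1$ satisfies
$d^{\be_0\al'}g=\be_0-\al'$. It is an invertible edge by Prop.\
\ref{prop:horn}.
\end{proof}

\section{The Goldman-Millson Theorem on every page}\label{sec:GM}

\begin{theorem}\label{thm:GM}
Let $r\geq1$, and let $\Phi\colon A\to A'$ be an $\infty$-morphism with
$Q_0\in\cF_{2r-1}A$ and $\Phi_0\in\cF_rA'$.
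\begin{enumerate}
\item Suppose that $E_r^{p,0}(\vph)$ is surjective for $p\geq r$, and that
$E_r^{p,1}(\vph)$ is injective for $p\geq2r-1$. Then $\Nr(\Phi)$ is
essentially surjective. If $Q_0\in\cF_{2r}A$, injectivity is needed only for
$p\geq2r$.
\item Let $1\leq n\leq\infty$. Suppose that, for all $p$, the map
$E_r^{p,i}(\vph)$ is surjective for $-n\leq i<0$ and injective for
$-n<i\leq0$. Then $\Nr(\Phi)$ is $(n-1)$-connected on all mapping spaces. If
$A'$ is positive, injectivity for $i=0$ is needed only for $p\geq r$.
\end{enumerate}
If both hypotheses hold with $n=\infty$, then $\Nr(\Phi)$ is an equivalence.
If both hold for a given $n$, and $A$ and $A'$ are positive, then $\Nr(\Phi)$
is an $n$-connected map of Kan complexes.
\end{theorem}
\begin{proof}
We take $s=r-1$.

(1) By Lemma \ref{lem:cone}, $E_r^{m,1}(C_s)=0$ for $m\geq r$. Apply Prop.\
\ref{prop:lift} with $m_0=r$. Its condition (ii) is automatic, since
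$m_0+s=2r-1$. Injectivity at $p=2r-1$ enters only for $m=r$, and there only
for the class of $(Q_0,\Phi_0-\be_0)$. If $Q_0\in\cF_{2r}$, the second
alternative of Lemma \ref{lem:cone} applies to this class.

(2) By Lemma \ref{lem:cone}, $E_r^{m,i}(C_s)=0$ for $-n<i\leq0$. For $i=0$ and
$m\geq1$, this uses injectivity only at $p=m+r-1\geq r$. Apply Prop.\
\ref{prop:ff}.

The remaining assertions follow from Sec.\ \ref{sec:qcat} and Prop.\
\ref{prop:horn}.
\end{proof}

To pass from $\Nr$ to the whole nerve, one needs to examine a single term on
each of the earlier pages.

\begin{proposition}\label{prop:depth}
Suppose that $Q_0\in\cF_{2r-2}A$, and that $E_p^{p,0}(A)=0$ for $1\leq p<r$.
Then the inclusion $\Nr(A)\subseteq\sN(A)$ is an equivalence.
\end{proposition}
\begin{proof}
The inclusion is fully faithful by definition. Let $\al\in\MC(A)\cap\cF_p$,
with $1\leq p<r$. The Maurer-Cartan equation gives $d\al\in\cF_{2p}$, so
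$\al\in Z_p^{p,0}$. Hence $\al-db\in\cF_{p+1}$ for some $b\in\cF_1A^{-1}$. The
contraction $T\xi=\al-d^{\al\xi}b$ satisfies $T0\in\cF_{p+1}$. By Lemma
\ref{lem:gauge} and \eqref{eq:fix}, $b$ is an edge from $\al$ to a
Maurer-Cartan element in $\cF_{p+1}$. It is invertible by Prop.\
\ref{prop:horn}. After finitely many steps we reach $\cF_r$.
\end{proof}

\begin{corollary}\label{cor:whole}
Let $\Phi\colon A\to A'$ be a morphism of flat algebras with
$E_p^{p,0}(A)=E_p^{p,0}(A')=0$ for $1\leq p<r$. Then $\sN(\Phi)$ is an
equivalence in each of the following cases.
\begin{enumerate}
\item[(a)] $E_r^{p,i}(\vph)$ is bijective for $i\leq0$, and injective for
$i=1$ and $p\geq2r$.
\item[(b)] $E_r^{p,i}(C_0)=0$ for $i\leq1$, and $H^0(\cF_1A/\cF_rA)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Prop.\ \ref{prop:depth}, it suffices to treat $\Nr(\Phi)$. Case (a) follows
from Thm.\ \ref{thm:GM}. In case (b), apply Props.\ \ref{prop:ff} and
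\ref{prop:lift} with $s=0$ and $m_0=r$. Condition (ii) of the latter is then
exactly the vanishing of $H^0(\cF_1A/\cF_rA)$.
\end{proof}

\begin{remark}
Schwarz's hypotheses imply those of case (b). Indeed, let
$2^k\leq p<q=\min(2^{k+1},r)$. An element of $Z_p^{p,0}$ is a cocycle modulo
$\cF_q$. So \eqref{eq:Schwarz} places it in $\cF_q+d\cF_1$, in either algebra.
The vanishing of $H^0(\cF_1/\cF_r)$ in the source follows from
\eqref{eq:Schwarz} by long exact sequences.

For $r\geq2$, the vanishing of $E_r(C_0)$ is not the same as the bijectivity
of $E_r(\vph)$. Consider, for example, the identity map from a line in
filtration degree $1$ to a line in filtration degree $2$.
\end{remark}

\section{The converse}\label{sec:converse}
In this section $R=\FF$ is a field, and all filtrations are positive. A basis
vector has \df{weight} $p$ if it is placed in filtration degree exactly $p$.

\begin{example}\label{ex:W}
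Let $W_r$ be spanned by $x$, of degree $0$ and weight $r$, and $w$, of degree
$1$ and weight $2r$. Let its non-zero operations be $dx=w$ and $Q_2(x,x)=-w$.
Then $\curv(tx)=(t-t^2)w$, so $\Nr(W_r)$ consists of two points. On the other
hand, $E_{r+1}(W_r)=0$. The morphism $W_r\to0$ shows that $E_r$ cannot be
replaced by $E_{r+1}$ in Thm.\ \ref{thm:GM}.
\end{example}

\begin{example}
Let $r\geq2$. Give $x$ and $w$ the weights $r-1$ and $2r-2$, and let the
non-zero operations be $dx=w$ and $Q_0=-w$. The resulting algebra $A$ has
$E_r(A)=0$. Its only Maurer-Cartan element is $x$, so $\Nr(A)$ is empty. Thus
Thm.\ \ref{thm:GM} fails for $A\to0$, although $Q_0\in\cF_{2r-2}A$.
\end{example}

\subsection{The optimal hypothesis on the tangent map}
Let $W$ be the two-dimensional acyclic complex underlying $W_1$.

\begin{theorem}\label{thm:converse}
For a morphism $\vph\colon V\to V'$ of positive complete complexes, the
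following are equivalent.
\begin{enumerate}
\item $H^i(\gr^p\vph)$ is bijective for $i\leq0$ and all $p$, and injective
for $i=1$ and $p\geq2$.
\item For every positive complete complex $U$, every morphism $\Phi$ of flat
algebras whose tangent map is $\id_U\oplus\vph\colon U\oplus V\to U\oplus V'$
induces a homotopy equivalence $\sN(\Phi)$.
\item Statement (2) holds for $U=W$.
\end{enumerate}
\end{theorem}

The idea is to build a family over the two points of $\sN(W_1)$ which is
$\vph$ at one point and $\gr\vph$ at the other. The following lemma turns such
families into algebras. Call a series $M(t)=\sum_{k\geq0}M_kt^k$ of linear
maps \df{admissible} if each $M_k$ has order $\geq k$. An admissible series is
a polynomial modulo each $\cF_p$, so it can be evaluated at any $t\in\FF$.

\begin{lemma}\label{lem:family}
Let $A$ be a positive complete module, and $\lambda\colon A\to\FF$ a
functional of degree $0$ which vanishes on $\cF_2A$. Let $M(t)$ be an
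admissible series of degree $1$ endomorphisms with $M(t)^2=0$ and
$\lambda M(t)=0$. Then the maps $Q_{k+1}=\lambda^{\otimes k}\otimes M_k$ make
$A$ a flat algebra.

Let $(A',\lambda',M')$ be another such triple, and let $P(t)\colon A\to A'$ be
admissible of degree $0$, with $P(t)M(t)=M'(t)P(t)$ and
$\lambda'P(t)=\lambda$. Then the maps
$\Phi_{k+1}=\lambda^{\otimes k}\otimes P_k$ form an $\infty$-morphism.

If $t=\lambda(\al)$, then $\curv\al=M(t)\al$ and $\Phi_\ast\al=P(t)\al$.
Moreover, $d^{\al\be}=M(t)$ and $\vph^{\al\be}=P(t)$ on elements of negative
degree.
\end{lemma}
\begin{proof}
The maps are compatible with the filtrations, since the series are admissible
and $\lambda(\cF_2A)=0$. Consider the relations of arity $n+1$. As
$\lambda M_k=0$, an inner operation $Q$ contributes only when it occupies the
last slot. So the relation for $Q$ reads
$\lambda^{\otimes n}\otimes\sum_{j+k=n}M_jM_k=0$. Since
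$\lambda'P_0=\lambda$ and $\lambda'P_k=0$ for $k>0$, the relation for $\Phi$
reads
\[
\lambda^{\otimes n}\otimes\sum_{j+k=n}P_jM_k
=\lambda^{\otimes n}\otimes\sum_{j+k=n}M'_jP_k.
\]
Both hold by assumption. No signs occur, because $\lambda$ vanishes outside
degree $0$. The same observation gives the final formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
If $\vph$ satisfies (1), so does $\id_U\oplus\vph$. Hence (1) implies (2), by
Thm.\ \ref{thm:GM} with $r=1$ and $Q_0=0$. Clearly (2) implies (3).

Assume (3). By choosing complements, identify $V$ and $V'$ in each degree with
$\prod_p\gr^pV$ and $\prod_p\gr^pV'$. Write $d=\sum_{j\geq0}d_j$, where $d_j$
raises $p$ by exactly $j$, and decompose $d'$ and $\vph$ in the same way. Then
$d_0=\gr d$ and $\vph_0=\gr\vph$. We use the Rees degeneration
\[
d(t)=\sum_j(1-t)^jd_j,\qquad d'(t)=\sum_j(1-t)^jd'_j,\qquad
\vph(t)=\sum_j(1-t)^j\vph_j.
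\]
These series are admissible. The homogeneous components of the equations
$d^2=0$, $d'^2=0$ and $\vph d=d'\vph$ show that the same equations hold for
the series.

Let $p\geq2$, and let $y\in\gr^pV^1$ satisfy $d_0y=0$. Put
$z(t)=\sum_{j\geq1}(1-t)^{j-1}d_jy$. Then $d(t)y=(1-t)z(t)$, and consequently
$d(t)z(t)=0$. Let $A=W\oplus V$ and $A'=W\oplus V'$, and let $\lambda$ and
$\lambda'$ be the coefficient of $x$. Define $P(t)=\id_W\oplus\vph(t)$, and
\begin{align*}
M(t)x&=(1-t)w+ty,& M(t)w&=-tz(t),& M(t)|_V&=d(t),\\
M'(t)x&=(1-t)w+t\vph(t)y,& M'(t)w&=-t\vph(t)z(t),& M'(t)|_{V'}&=d'(t).
\end{align*}
The coefficient of $t^k$ in $ty$ and in $t\vph(t)y$ lies in $\cF_{p+k-1}$. In
$tz(t)$ and in $t\vph(t)z(t)$, it lies in $\cF_{p+k}$. Since $p\geq2$, the
series $M$ and $M'$ are admissible. We have
\[
M(t)^2x=-t(1-t)z(t)+t\,d(t)y=0,\qquad M(t)^2w=-t\,d(t)z(t)=0,
\]
so $M^2=0$. By inspection $PM=M'P$. Hence $M'^2$ vanishes on $W$, and it
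vanishes on $V'$ as well. The conditions involving $\lambda$ and $\lambda'$
are clear. So Lemma \ref{lem:family} provides a morphism
$\Phi\colon A\to A'$. Setting $t=0$ shows that its tangent map is the map of
complexes $\id_W\oplus\vph$. By (3), $\sN(\Phi)$ is a homotopy equivalence.

By \eqref{eq:edge}, the functions $\lambda$ and $\lambda'$ are constant on
path components, and $\lambda'\Phi_\ast=\lambda$. So $\sN(\Phi)$ restricts to
a homotopy equivalence $X_y\to X'_y$ between the unions of the components on
which they equal $1$. By Lemma \ref{lem:family}, the vertices of $X_y$ and
$X_y'$ are, respectively,
\[
\{x+v\mid v\in V^0,\ d_0v=-y\}\qquad\text{and}\qquad
\{x+v'\mid v'\in V'^{\,0},\ d_0'v'=-\vph_0y\}.
\]
The map sends $x+v$ to $x+\vph_0v$. Two vertices of $X_y$ are joined by an
edge exactly when they differ by a $d_0$-coboundary, and likewise for $X_y'$.

First take $y=0$. This description and Prop.\ \ref{prop:map} identify the map
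$\pi_j(X_0,x)\to\pi_j(X_0',x)$ with $\prod_qH^{-j}(\gr^q\vph)$, for every
$j\geq0$. Hence each factor is bijective.

Next let $y$ represent an element of the kernel of $H^1(\gr^p\vph)$. Then
$X_y'$ is non-empty, and therefore so is $X_y$. This means that $y$ is a
$d_0$-coboundary. So $H^1(\gr^p\vph)$ is injective.
\end{proof}

\begin{remark}
The summand $U$ cannot be left out. If $V$ is a line of degree $1$ and weight
$2$, then every flat algebra on $V$ has a one-point nerve. But $V\to0$ does
not satisfy (1).
\end{remark}

\subsection{The optimal hypothesis on the page $E_r$}
\begin{proposition}\label{prop:page}
Let $\psi\colon E\to E'$ be a map of bigraded vector spaces concentrated in
$p\geq1$, with $E'^{\,r,0}\neq0$. The following are equivalent.
\begin{enumerate}
\item $\psi^{p,i}$ is bijective for $i<0$, bijective for $i=0$ and $p\geq r$,
and injective for $i=1$ and $p\geq2r$.
\item $\Nr(\Phi)$ is a homotopy equivalence for every morphism $\Phi$ of flat
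positive algebras with $E_r(\vph)\cong\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem \ref{thm:GM} shows that (1) implies (2). Assume (2). Let
$A^i=\prod_pE^{p,i}$ and $A'^{\,i}=\prod_pE'^{\,p,i}$, with all operations
zero, and let $\psi$ be the only non-zero term of $\Phi$. Then
$\pi_0\Nr(A)=\cF_rA^0$ and $\pi_j(\Nr(A),0)=A^{-j}$ for $j\geq1$, and likewise
for $A'$. This gives the conditions for $i\leq0$.

In particular, there is a non-zero functional $\lambda$ on $A$ which factors
through $E^{r,0}$. Let $y\in\ker\psi^{p,1}$, with $p\geq2r$, and give $A$ the
single operation $Q_2(a,b)=\lambda(a)\lambda(b)y$. This is a flat algebra with
the same page $E_r$, and $\psi$ is still a morphism. If $y\neq0$, then every
Maurer-Cartan element of $A$ lies in $\ker\lambda$. Since
$\psi\colon\cF_rA^0\to\cF_rA'^{\,0}$ is bijective, $\Nr(\Phi)$ would not be
surjective on $\pi_0$. So $y=0$.
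\end{proof}

\section{Ordinary quasi-isomorphisms}\label{sec:loss}
We return to an arbitrary ring $R$, and to filtrations indexed by $\Z$. Let
$c\geq0$. A morphism of flat algebras has \df{loss at most $c$} if, for all
$p$ and all $i\leq2$, every cocycle in $\cF_pC_0^i$ belongs to
$D(\cF_{p-c}C_0)$. Filtered quasi-isomorphisms have loss $0$. The following
result is in the spirit of Tougeron's implicit function theorem
\cite{Tougeron}.

\begin{theorem}\label{thm:loss}
Suppose that $\Phi\colon A\to A'$ has loss at most $c$, and let $r>c$. Then
$\Nr(\Phi)$ is fully faithful, and its essential image contains
$\sN^{(r+c)}(A')$. For $c\geq1$, the first assertion can fail if $r=c$, and the
second can fail if $r+c$ is replaced by $r+c-1$.
\end{theorem}
\begin{proof}
Put $s=r-1-c$. Since $\cF_{m+s}C_0\subseteq\cF_mC_s\subseteq\cF_mC_0$, every
cocycle of degree $\leq2$ in $\cF_mC_s$ has a primitive in $\cF_{m-r+1}C_s$.
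Let $z\in Z_r^{m,i}(C_s)$, with $i\leq1$. Then $Dz=Dz_1$ for some
$z_1\in\cF_{m+1}C_s$, and the cocycle $z-z_1$ lies in $D(\cF_{m-r+1}C_s)$.
Hence $E_r^{m,i}(C_s)=0$ for $i\leq1$. Now apply Prop.\ \ref{prop:ff}, and
Prop.\ \ref{prop:lift} with $m_0=r+c$. Condition (ii) of the latter is
automatic, since $m_0+s=2r-1$.

For the last assertions, work over a field. The morphism $W_c\to0$ of Example
\ref{ex:W} has loss $c$, and it identifies the two points of
$\sN^{(c)}(W_c)$. Next, take a line of degree $0$ with zero operations. The
identity map from this line in weight $r-1$ to the same line in weight $r+c-1$
has loss $c$. The source has no non-zero element in $\cF_r$, while the target
has several components in $\sN^{(r+c-1)}$.
\end{proof}

Some bound on the loss is necessary. The algebra $\prod_{q\geq1}W_q$ is
acyclic, yet $\Nr$ of it is disconnected for every $r$. Under the usual
finiteness conditions, a bound always exists.

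\begin{corollary}\label{cor:AR}
Let $R$ be a Noetherian ring which is complete with respect to an ideal $I$.
Let $\Phi\colon A\to A'$ be an $\infty$-quasi-isomorphism between uncurved
$A[1]_\infty$-algebras over $R$ which are bounded below and finitely generated
in each degree. Give $A$ and $A'$ their $I$-adic filtrations, with $I^p=R$ for
$p\leq0$. Then there is a $c$ such that, for all $r>c$, the map $\Nr(\Phi)$ is
fully faithful and its essential image contains $\sN^{(r+c)}(A')$.
\end{corollary}
\begin{proof}
Finitely generated $R$-modules are $I$-adically complete, and multilinear maps
respect the $I$-adic filtrations. The cone $C=C_0$ is acyclic, and only
finitely many $C^i$ with $i\leq2$ are non-zero. By the Artin-Rees lemma, there
is a $c$ such that
\[
D(C^{i-1})\cap I^pC^i\subseteq I^{p-c}D(C^{i-1})=D(I^{p-c}C^{i-1})
\]
for all $p$ and all $i\leq2$. So $\Phi$ has loss at most $c$, and Thm.\
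\ref{thm:loss} applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} C.~Arias Abad and F.~Sch\"atz, \emph{Flat $\Z$-graded connections
and loop spaces}, arXiv:1510.04975.
\bibitem{BG} K.~Behrend and E.~Getzler, \emph{Geometric higher groupoids and
categories}, arXiv:1508.02069.
\bibitem{CHL} J.~Chuang, J.~Holstein and A.~Lazarev, \emph{Maurer-Cartan
moduli and theorems of Riemann-Hilbert type}, arXiv:1802.02549.
\bibitem{CELW} J.~Cirici, D.~Egas Santander, M.~Livernet and S.~Whitehouse,
\emph{Model category structures and spectral sequences}, Proc.\ Roy.\ Soc.\
Edinburgh Sect.\ A 150 (2020).
\bibitem{Cisinski} D.-C.~Cisinski, \emph{Higher categories and homotopical
algebra}, Cambridge Univ.\ Press, 2019.
\bibitem{DW} N.~de Kleijn and F.~Wierstra, \emph{Lie theory for complete
curved $A_\infty$-algebras}, arXiv:1809.07743.
\bibitem{DR} V.~Dolgushev and C.~L.~Rogers, \emph{A version of the
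Goldman-Millson theorem for filtered $L_\infty$-algebras}, arXiv:1407.6735.
\bibitem{Faonte} G.~Faonte, \emph{Simplicial nerve of an
$A_\infty$-category}, arXiv:1312.2127.
\bibitem{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian
intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.
\bibitem{Getzler} E.~Getzler, \emph{Higher holonomy for curved
$L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.
\bibitem{GM} W.~Goldman and J.~Millson, \emph{The deformation theory of
representations of fundamental groups of compact K\"ahler manifolds}, Publ.\
Math.\ IH\'ES 67 (1988), 43--96.
\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton Univ.\ Press,
2009.
\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem{MR} A.~Milham and C.~L.~Rogers, \emph{On the Goldman-Millson theorem
for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.
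\bibitem{PS} T.~Perutz and N.~Sheridan, \emph{Constructing the relative Fukaya
category}, arXiv:2203.15482.
\bibitem{RiL} V.~Roca i Lucio, \emph{Higher Lie theory in positive
characteristic}, arXiv:2306.07829.
\bibitem{Schwarz} S.~Schwarz, \emph{A variation of the Goldman-Millson theorem
for filtered $L_\infty$ algebras}, arXiv:1909.06665.
\bibitem{Tougeron} J.-C.~Tougeron, \emph{Id\'eaux de fonctions
diff\'erentiables}, Springer, 1972.
\bibitem{V1} M.~Verstraete, \emph{Pre-Lie algebras with divided powers and the
Deligne groupoid in positive characteristic}, arXiv:2310.20300.
\bibitem{V2} M.~Verstraete, \emph{Pre-Lie algebras up to homotopy with divided
powers and homotopy of operadic mapping spaces}, arXiv:2507.03632.
\bibitem{Willwacher} T.~Willwacher, \emph{Models for configuration spaces of
points via obstruction theory I}, arXiv:2302.07369.
\end{thebibliography}

\end{document}
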